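\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\title{Generalized Tur\'an problems for longer even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex(n,C_{2l},C_{2k})$ be the largest number of cycles of length $2l$ in an $n$-vertex graph with no cycle of length $2k$. This function has order $n^l$. For $l<k$ its value is known when $n$ is large. For $l>k$, the lower and upper bounds of Gerbner, Gy\H ori, Methuku and Vizer differ by a factor of about $(2kl)^l$. We prove the following for large $n$.
\begin{enumerate}
\item[(i)] For all $l>k\ge3$ we have $ex(n,C_{2l},C_{2k})=\big(\Theta(1)\frac{k^2}{l}(k\log k)^{-k/l}\,n\big)^l$, with absolute implied constants.
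\item[(ii)] We determine the factor $\Theta(1)$ asymptotically as $k\to\infty$, uniformly in all $l>k$. In particular, $ex(n,C_{2k+2},C_{2k})=\big((1+o(1))\frac{n}{e\log k}\big)^{k+1}$, and $ex(n,C_{2l},C_{2k})=\big((\gamma+o(1))\frac{k^2n}{l}\big)^l$ if $l/(k\log k)\to\infty$, where $\gamma=0.440\ldots$ is an explicit constant.
\end{enumerate}
\end{abstract}

\noindent{\bf AMS Subj.\ Class.}: 05C35, 05C38

\section{Introduction}

The Tur\'an number $ex(n,F)$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $F$. The basic result for even cycles is the following.

\begin{thm}[Bondy, Simonovits \cite{BS}]\label{bs}
If $k\ge2$ is fixed, then $ex(n,C_{2k})=O(n^{1+1/k})$.
\end{thm}

\subsection*{Notation and definitions}

\begin{itemize}
\item $\cN(H,G)$ is the number of copies of $H$ in $G$, and $ex(n,H,F)$ is its maximum over all $F$-free graphs $G$ on $n$ vertices.
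\item We write $[l]=\{1,\dots,l\}$ and $(x)_a=x(x-1)\cdots(x-a+1)$. Logarithms are natural, and $0\log0=0$.
\item A \emph{clique} is a set of pairwise adjacent vertices, possibly empty.
\item From now on, $o_n$ and $O_n$ refer to $n\to\infty$ with $k,l$ fixed. The plain symbols $o$, $O$ and $\Omega$ refer to $k\to\infty$, uniformly in $l>k$ and in the graphs considered.
\end{itemize}

\subsection{Generalized Tur\'an problems}

Alon and Shikhelman \cite{AS} began the systematic study of $ex(n,H,F)$. For two even cycles, the order of magnitude was found by Gishboliner and Shapira \cite{GS} and independently by Gerbner, Gy\H ori, Methuku and Vizer \cite{GGMV}, who gave explicit constants and asked to close the gap between them.

\begin{thm}[Gerbner, Gy\H ori, Methuku, Vizer \cite{GGMV}]\label{old}
If $l\ge3$ and $k\ge2$, then
$$ex(n,C_{2l},C_{2k})\le(1+o_n(1))\frac{2^{l-2}(k-1)^l}{2l}n^l.$$
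The same function is at least $(1+o_n(1))\frac{(k-1)_l}{2l}n^l$ if $k>l\ge2$, and at least $(1+o_n(1))(n/l)^l$ if $l>k\ge3$.
\end{thm}

The asymptotics for $l=2$ is in \cite{GGMV}, and for $k=2$ in \cite{GP,GS}. The range $l<k$ has recently been settled. Chen and Deng \cite{CD} solved the case $(l,k)=(3,4)$, Liu and Wu \cite{LW} showed that $(k-1)_l/(2l)$ is the correct constant whenever $l<k$, and Han and Chen \cite{HC} found the exact value for large $n$. This paper is about the remaining range $l>k\ge3$.

\subsection*{Constructions}

Let $L_1,\dots,L_T$ be disjoint nonempty sets in cyclic order, called \emph{layers}, at least two of which are singletons. A \emph{block} is the union of the layers from one singleton layer to the next, both included. Let $a_i$ be integers with $1\le a_i\le|L_i|$ and $\sum a_i=l$. The \emph{necklace} with these parameters is obtained by adding, for each $i$, a set $B_i$ of $\lfloor a_i(n-\sum_r|L_r|)/l\rfloor$ new vertices joined to all of $L_i\cup L_{i+1}$, and then adding isolated vertices until there are $n$ vertices.

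If all layers are singletons, this is the construction for $l>k$ in Theorem \ref{old}. Graphs in which the sets $B_i$ have larger common neighborhoods were used in \cite{GGMV} to count paths.

\section{Our results}

For $0\le p\le1$ and $x\ge0$ let
$$\varphi(p)=p\log p-(1-p)\log(1-p)-p,\qquad \Lambda(x)=\max_m\ m\,\varphi(x/m),$$
where $m$ runs over the positive integers with $m\ge x$. Put
$$F(l,k)=\frac1{l^l}\left(\frac{k}{e\log k}\right)^{k}k^{2(l-k)}\,e^{k\Lambda(l/k-1)}.$$

\begin{thm}\label{main}
For every $0<\varepsilon<1$ there is a $k_0$ such that for all $l>k\ge k_0$ and all sufficiently large $n$,
$$(1-\varepsilon)^lF(l,k)\,n^l\le ex(n,C_{2l},C_{2k})\le(1+\varepsilon)^lF(l,k)\,n^l.$$
\end{thm}

With weaker constants, no assumption on $k$ is needed.

\begin{cor}\label{allk}
There are absolute constants $c_1,c_2>0$ such that for all $l>k\ge3$ and all sufficiently large $n$,
$$\left(\frac{c_1k^2n}{l\,(k\log k)^{k/l}}\right)^l\le ex(n,C_{2l},C_{2k})\le\left(\frac{c_2k^2n}{l\,(k\log k)^{k/l}}\right)^l.$$
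\end{cor}

For every $l>k$, this improves the lower bound in Theorem \ref{old} by a factor of at least $\Omega(k/\log k)^l$, and the upper bound by a factor of at least $\Omega(\log k)^l$.

The formula is simplest at the two ends of the range. Let $\theta=0.7968\ldots$ be the root of $2\theta+\log(1-\theta)=0$ in $(0,1)$, and let $\gamma=e\theta(1-\theta)=0.440\ldots$.

\begin{cor}\label{ends}
Let $k\to\infty$, and let $n$ be sufficiently large in terms of $k$ and $l$. Then
$$\frac{ex(n,C_{2l},C_{2k})^{1/l}}{n}=
\begin{cases}
(1+o(1))/(e\log k)&\text{if }0<l-k=o(k/\log k),\\
(\gamma+o(1))\,k^2/l&\text{if }l/(k\log k)\to\infty.
\end{cases}$$
\end{cor}

For $l=k-1$ the same quantity is $(1+o(1))k/e$ by \cite{LW}. So it drops by a factor of about $k\log k$ when $l$ passes $k$.

\medskip
\textbf{Structure of the paper:} Section 3 contains the lower bound. In Section 4 we reduce the upper bound to counting Berge cycles through $l$ random cliques of a $C_k$-free graph, and derive our results from two lemmas. The first lemma, for cliques with a large union, is proved in Section 5. The second, for cliques with a small union, is proved in Section 6. Section 7 lists what remains open.

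\section{$C_{2k}$-free graphs with many $C_{2l}$'s}

Throughout the proofs we write
$$s=\frac{k}{e\log k},\qquad z=\frac{\log\log k}{k^2},\qquad \Psi(m)=\left(\frac{k^2}{e}\right)^m e^{k\Lambda(m/k)}.$$
Stirling's formula gives
\begin{equation}\label{stirling}
a!\,(k)_a=k^{O(1)}(k^2/e)^a e^{k\varphi(a/k)}\qquad(0\le a\le k).
\end{equation}

\subsection{The function $\Lambda$}

\begin{lemma}\label{lambda}
\textbf{(i)} The maximum defining $\Lambda(x)$ is attained at some $m\le2x+1$. If $x\le\theta$, then $\Lambda(x)=\varphi(x)$.

\textbf{(ii)} $\Lambda(x)$ is the maximum of $\sum\varphi(p_i)$ over all finite sequences in $[0,1]$ with sum $x$. Moreover, $\Lambda(x)-x\log\gamma$ is bounded.

\textbf{(iii)} For $0\le u\le m$ we have $\Psi(m)\le k^{2u}\Psi(m-u)$ and $\Psi(m-u)\le z^u\Psi(m)e^{o(k)}$.
\end{lemma}

\begin{proof}
We have $\varphi'(p)=\log(ep(1-p))<0$ and $(\varphi(p)/p)'=(2p+\log(1-p))/p^2$. Hence $\varphi(p)/p$ increases up to $p=\theta$, where it equals $\varphi'(\theta)=\log\gamma$, and then decreases. This gives (i), and also $\Lambda(x)\le x\log\gamma$.

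For (ii), fix the length of the sequence and take a maximizer with the fewest nonzero terms. Suppose it has terms $0<p<p'$. Then $p'<1$, since $\varphi'$ tends to $-\infty$ at $1$. So $\varphi'(p)=\varphi'(p')$, which means $p+p'=1$. But then $\varphi(p)+\varphi(p')=-1=\varphi(0)+\varphi(1)$, contradicting our choice. Thus all nonzero terms are equal. Taking all terms but one equal to $\theta$ bounds $\Lambda(x)-x\log\gamma$ from below.

Since $\varphi$ is decreasing, so is $\Lambda$, which gives the first part of (iii). Let $p$ be the fractional part of $x$. By (ii), for every $q\ge1$,
$$\Lambda(x)\ge-\lfloor x\rfloor+\varphi(p)\ge-x+p\log p\ge-x-x\log q-1/q.$$
With $q=e^{-2}\log\log k$ we get $\Psi(u)\ge z^{-u}e^{-o(k)}$. Finally, $\Psi(m)\ge\Psi(m-u)\Psi(u)$ by (ii).
\end{proof}

\subsection{Proof of Theorem \ref{main}: The lower bound}

\begin{claim}\label{necklace}
A necklace with $T>k$ layers, all of whose blocks have fewer than $k$ vertices, is $C_{2k}$-free. It contains at least $(1+o_n(1))(n/l)^l\prod_i a_i^{a_i}(|L_i|)_{a_i}$ copies of $C_{2l}$.
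\end{claim}

\begin{proof}
A $C_{2k}$ would have exactly $k$ vertices in the layers, and consecutive ones would lie in equal or neighboring layers. It would miss some layer. The other layers are then in linear order, and the cycle cannot have vertices on both sides of a singleton layer. So these $k$ vertices would lie in one block, which is impossible.

For each $i$ choose a sequence of $a_i$ distinct vertices of $L_i$ and a sequence of $a_i$ distinct vertices of $B_i$. Interleave them, starting in $L_i$, and concatenate the resulting $T$ paths. Different choices give different copies of $C_{2l}$.
\end{proof}

Let $x=l/k-1$, and let $m\le2l/k$ attain $\Lambda(x)$. Note that $k^{O(m)}=e^{o(l)}$. Put
$$a=\max\{1,\lfloor(l-k)/m\rfloor-3\}.$$
Then $a\le k-3$ and $a=kx/m+O(1)$.

We begin with $2m+1$ layers of sizes $1,k-3,1,\dots,k-3,1$. They are followed by $l-ma-m-1=k+O(m)$ further layers. With $t=\lfloor\log k\rfloor$, every $(t+1)$-th of these further layers is a singleton, and the others have size $\lfloor(k-3)/t\rfloor$. Let $a_i=a$ for the $m$ layers of size $k-3$, and $a_i=1$ for all other layers. Then $\sum a_i=l$, the number of layers is $l-m(a-1)>k$, and every block has at most $k-1$ vertices.

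By \eqref{stirling}, the layers of size $k-3$ contribute
$$\big(a^a(k-3)_a\big)^m=k^{2(l-k)+O(m)}e^{k\Lambda(x)}$$
to the product in Claim \ref{necklace}. The further layers contribute
$$\lfloor(k-3)/t\rfloor^{kt/(t+1)+O(m)}=s^ke^{o(l)},$$
because $(k/t)^{1/(t+1)}\to e$. Thus for large $n$ the necklace has at least $e^{-o(l)}F(l,k)n^l$ copies of $C_{2l}$. \qed

\section{Counting Berge cycles through cliques}

Let $Q_1,\dots,Q_l$ be cliques, not necessarily distinct, of a $C_k$-free graph $H$. Each has fewer than $k$ vertices. By a \emph{Berge cycle} we mean a cyclic sequence $v_1,i_1,v_2,i_2,\dots,v_l,i_l$ in which the vertices $v_t$ are distinct, $i_1,\dots,i_l$ is a permutation of $[l]$, and $v_t,v_{t+1}\in Q_{i_t}$ for all $t$ modulo $l$. We call $\tau(i_t)=v_t$ the \emph{tail} and $\sigma(i_t)=v_{t+1}$ the \emph{head} of the index $i_t$. The maps $\sigma$ and $\tau$ determine the Berge cycle. Let $X=X(Q_1,\dots,Q_l)$ be the number of Berge cycles.

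\subsection{Reduction to random cliques}

For $l<k$, Liu and Wu \cite{LW} replaced the neighborhoods in a $C_{2k}$-free graph by cliques of a $C_k$-free graph; see also \cite{HC}. We use their idea. Their bound on the exceptional cycles needs $l<k$, so we argue with eigenvalues instead. We use two facts from \cite{GGMV}: a $C_{2k}$-free graph on $n$ vertices has $O_n(n^2)$ copies of $C_4$, and at most $(2k-2)n$ paths of length two start at any given vertex.

\begin{lemma}\label{reduction}
Let $l>k\ge3$, and let $G$ be a $C_{2k}$-free graph on $n$ vertices. There is a probability distribution on the cliques of some $C_k$-free graph $H$ such that, for independent samples $Q_1,\dots,Q_l$,
$$\cN(C_{2l},G)\le\frac{n^l}{l!}\,\E X+o_n(n^l).$$
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$, with eigenvalues $\lambda_i$. The two facts give $\tr A^4=O_n(n^2)$, and so $\sum|\lambda_i|^{2l-1}=O_n(n^{l-1/2})$. Let $U$ be the set of vertices of degree at least $n/\log n$. Since $G$ is $K_{k,k}$-free, we have $\sum_{u}\binom{d(u)}k\le(k-1)\binom nk$, so $|U|=O_n(\log^kn)$.

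Let $A_0$ be the adjacency matrix of the edges that miss $U$. We show that its operator norm is $o_n(\sqrt n)$. Let $W$ be the set of vertices outside $U$ of degree at least $\sqrt n$. By Theorem \ref{bs}, $|W|=O_n(n^{5/6})$. The same theorem, applied to subgraphs, gives an orientation of $G-U-W$ with out-degrees $O_n(n^{1/3})$. The in-degrees are at most $\sqrt n$, so the adjacency matrix of this graph has norm $O_n(n^{5/12})$.

Let $B$ consist of the rows of $A$ indexed by $W$. By the second fact, applied to $G[W\cup N(u)]$, the row of $u$ in $BB^T$ has sum at most $d(u)+(2k-2)(d(u)+|W|)=o_n(n)$. Therefore $\|A_0\|\le O_n(n^{5/12})+2\|B\|=o_n(\sqrt n)$. It follows that the number of $C_{2l}$'s with an edge missing $U$ is at most
$$\tr(A_0A^{2l-1})\le\|A_0\|\sum|\lambda_i|^{2l-1}=o_n(n^l).$$

Define $H$ on $U$ by joining two vertices if they have at least $k$ common neighbors outside $U$. A $C_k$ in $H$ would extend greedily to a $C_{2k}$ in $G$, so $H$ is $C_k$-free. Let $U'$ be the set of vertices $v\notin U$ such that $N(v)\cap U$ is not a clique of $H$. Then $|U'|\le k|U|^2$, so only $o_n(n^l)$ copies of $C_{2l}$ have more than $l$ vertices in $U\cup U'$. All remaining copies alternate between $U$ and the complement of $U\cup U'$.

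Put $Q(v)=N(v)\cap U$ for $v\notin U\cup U'$, and $Q(v)=\emptyset$ otherwise. Take a remaining copy and any of the $l!$ orderings $w_1,\dots,w_l$ of its vertices outside $U$. The copy gives a Berge cycle of $Q(w_1),\dots,Q(w_l)$, from which it can be recovered. Hence the distribution of $Q(v)$ for a uniformly random vertex $v$ has the required property.
\end{proof}

\subsection{Basic lemmas}

The first lemma is the insertion argument of Liu and Wu \cite{LW}.

\begin{lemma}\label{insert}
Let $C$ be a cycle of length at most $k$ in $H$. For some of the edges of $C$, choose one clique containing that edge. Then $C$ and the chosen cliques together cover fewer than $k$ vertices.
\end{lemma}

\begin{proof}
Otherwise pick $k-|V(C)|$ covered vertices outside $C$, and assign each to an edge whose clique contains it. Replacing each edge by a path through its assigned vertices gives a $C_k$.
\end{proof}

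Let $I,I'\subseteq[l]$ have the same size. A \emph{pairing} of $(I,I')$ is a pair of injections, $\sigma$ on $I$ and $\tau$ on $I'$, that have the same image and satisfy $\sigma(i)\in Q_i$ and $\tau(i')\in Q_{i'}$. If we fix some vertices of a Berge cycle, together with the indices whose heads and tails they are, then the rest of the Berge cycle is a pairing.

We use Br\`egman's theorem \cite{B}: a square $0$--$1$ matrix with column sums $d_v$ has permanent at most $\prod_v\beta(d_v)$, where $\beta(d)=(d!)^{1/d}$ and $\beta(0)=0$. For an earlier use in counting cycles, see \cite{DMNNP}.

\begin{lemma}\label{pairing}
If $|I|=|I'|=m$, then $(I,I')$ has at most $\Psi(m)e^{o(l)}$ pairings.
\end{lemma}

\begin{proof}
\textbf{Case 1.} $l\ge k\log k$.

Let $\kappa=\sqrt{\gamma/e}$. For $x>0$ and $p=x^2/(1+x^2)$, the inequality $\varphi(p)\le p\log\gamma$ gives
\begin{equation}\label{kappa}
\log(1+x^2)=\varphi(p)+p+2p\log(x/p)\le2p\log(e\kappa x/p)\le2\kappa x.
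\end{equation}
Let $f(S)$ be the number of choices of $\sigma$ with image $S$. By the Cauchy--Schwarz inequality and symmetry, it suffices to bound $\sum_{|S|=m}f(S)^2$. Let $d_v$ be the number of $i\in I$ with $v\in Q_i$, so that $\sum d_v\le mk$. With $\lambda=e/(\kappa k)$, Br\`egman's theorem gives
$$\sum_{|S|=m}f(S)^2\le\lambda^{-2m}\prod_v\big(1+\lambda^2\beta(d_v)^2\big).$$
We have $\log(1+\lambda^2\beta(d)^2)\le(2+o(1))d/k$ for every $d$. For $d\ge\sqrt k$ this follows from \eqref{kappa} and $\beta(d)=(1+o(1))d/e$. For $d<\sqrt k$ the left-hand side is at most $\lambda^2d^2=o(d/k)$. So the sum is at most $(\gamma k^2/e)^me^{o(l)}$. By Lemma \ref{lambda}(ii) we have $\Psi(m)=(\gamma k^2/e)^me^{O(k)}$, and $k=o(l)$.

\medskip
\textbf{Case 2.} $l<k\log k$.

Let $V^*$ be the set of vertices that lie in $Q_i$ for at least $k/\log k$ indices $i$. Then $|V^*|\le k\log^2k$. Take a maximal family of disjoint cliques $P_1,\dots,P_g\subseteq V^*$, each of size at least $k/\log k$. Then $g\le\log^3k$. Link two of these cliques if some $Q_i$ has at least $2g$ vertices in each of them. A \emph{cluster} is the union of the cliques in one connected component of the link graph.

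Every cluster has fewer than $k$ vertices. This is clear for a single clique. Otherwise, take a closed walk that traverses each edge of a spanning tree of the component twice. Greedily represent its steps by pairwise disjoint edges of $H$ between the corresponding cliques, and join consecutive ones by edges inside the cliques. This gives a cycle of length less than $4g$ with an edge in every clique of the component, and Lemma \ref{insert} applies.

The cliques $P_r$ that meet $Q_i$ in at least $2g$ vertices lie in one cluster, the \emph{home} of $i$. If there is no such clique, the home is empty. By maximality, at most $k/\log k+2g^2\le2k/\log k$ vertices of $Q_i\cap V^*$ lie outside the home of $i$.

In a pairing, call a vertex $v=\sigma(i)=\tau(i')$ \emph{regular} if it lies in the homes of both $i$ and $i'$. Any other vertex is of one of three types: it is outside $V^*$, or in $V^*$ but outside the home of $i$, or in $V^*$ but outside the home of $i'$.

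Suppose there are $u$ irregular vertices. Their indices in $I$ and $I'$, with types, can be chosen in at most $\binom mu^29^u$ ways. For the first type, each $i$ has at most $k$ choices of $v$ and then at most $k/\log k$ choices of $i'$. For the other types we choose the values of $\sigma$ and $\tau$ separately. In each case there are at most $2k^2/\log k$ choices per vertex.

A cluster that is the home of $a$ of the remaining indices of $I$ must also be the home of $a$ of the remaining indices of $I'$. It offers at most $\binom ka a!^2=a!\,(k)_a$ choices. By \eqref{stirling} and Lemma \ref{lambda}(ii), the product over all clusters is at most $k^{O(g)}\Psi(m-u)$. By Lemma \ref{lambda}(iii), the number of pairings is therefore at most
$$\Psi(m)e^{o(k)}\sum_u\binom mu^2\eta^u\le\Psi(m)e^{o(k)}(1+\sqrt\eta)^{2m},\qquad\text{where }\eta=\frac{18\log\log k}{\log k}.$$
Since $\eta=o(1)$, the lemma follows.
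\end{proof}

\subsection{Proof of Theorem \ref{main}: The upper bound}

Put $c=10^{-5}$ and $V=Q_1\cup\dots\cup Q_l$. The next two lemmas are proved in Sections 5 and 6.

\begin{lemma}\label{large}
Let $k<l<k\log^2k$, and let $Q_1,\dots,Q_l$ be independent and identically distributed. Then
$$\E\big[X\cdot\mathbf 1_{|V|\ge k^{1+c}}\big]\le(s/e)^k\Psi(l-k)e^{o(l)}.$$
\end{lemma}

\begin{lemma}\label{small}
If $k<l<k\log^2k$ and $|V|<k^{1+c}$, then $X\le k^{(1-c+o(1))k}\Psi(l-k)e^{o(l)}$.
\end{lemma}

Together they give
\begin{equation}\label{goal}
\E X\le(s/e)^k\Psi(l-k)e^{o(l)}
\end{equation}
for $l<k\log^2k$. If $l\ge k\log^2k$, then Lemmas \ref{pairing} and \ref{lambda}(iii) give $X\le k^{2k}\Psi(l-k)e^{o(l)}$. Here $k^{2k}=e^{o(l)}$, so \eqref{goal} holds again. Since $l!\ge(l/e)^l$, we get $\E X/l!\le F(l,k)e^{o(l)}$. Lemma \ref{reduction} now gives the upper bound. \qed

\begin{proof}[Proof of Corollaries \ref{allk} and \ref{ends}]
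We have
$$F(l,k)^{1/l}=\frac{k^2}{l}\,(ek\log k)^{-k/l}\,e^{(k/l)\Lambda(l/k-1)}.$$
By Theorem \ref{main} and Lemma \ref{lambda}(i),(ii), this gives Corollary \ref{ends}, and Corollary \ref{allk} for all $k$ above an absolute constant. For bounded $k$, the lower bound in Corollary \ref{allk} follows from Theorem \ref{old}. The upper bound follows from Lemma \ref{reduction} and the trivial estimate $X\le k^{2l}$.
\end{proof}

\section{Proof of Lemma \ref{large}: Cliques with a large union}

We show that $X$ can be large only if about $k$ of the cliques are arranged along a few paths, as in the necklace. We then bound the probability of this arrangement.

\subsection{Counting for a fixed sequence of cliques}

Fix $Q_1,\dots,Q_l$ with $|V|\ge k^{1+c}$ and $X>0$, and delete the edges of $H$ that lie in no $Q_i$. Let
$$y=\big\lceil l/\lfloor k^c\rfloor\big\rceil=k^{1-c+o(1)},\qquad D=k-y.$$
Take any Berge cycle. Some $y$ consecutive cliques on it, say $Q_{i_1},\dots,Q_{i_y}$, cover at least $k$ vertices. Let $Y=\{v_2,\dots,v_y\}$. The vertices $v_1$ and $v_{y+1}$ are connected in $H-Y$, and by Lemma \ref{insert} their distance there is greater than $D$.

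Let $N_t$ be the set of vertices at distance $t$ from $v_1$ in $H-Y$. The \emph{level} of an index $i$ is the least $t$ such that $Q_i$ meets $N_t$, if there is one. If $i$ has level $t$, then $Q_i\subseteq Y\cup N_t\cup N_{t+1}$. Let $m_t$ be the number of indices of level $t$. Then $m_t\ge1$ for $0\le t\le D$.

Call $t\in[D]$ \emph{light} if $m_{t-1}+m_t\le\log^4k$. All but $O(k/\log^2k)$ values are light. Call $t\in[D]$ \emph{simple} if $m_{t-1}=m_t=1$. For simple $t$, let $S_t$ be the set of vertices of $N_t$ lying in the cliques of both levels $t-1$ and $t$, and let $s_t=|S_t|\ge1$. Let
\begin{itemize}
\item $b$ be the number of $t\in\{0,\dots,D\}$ with $m_t\ge2$,
\item $b_1$ be the number of simple $t$ with $s_t=1$, and
\item $b_2$ be the number of simple $t$ with $s_t<y$.
\end{itemize}
The number $b'$ of non-simple $t\in[D]$ is at most $2b$.

These objects are now fixed. For an arbitrary Berge cycle, let $w_t$ be the number of its vertices in $N_t$, and let $w$ be the sum of $w_t$ over the light $t$.

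\begin{claim}\label{wt}
We have $w\ge k+b-O(k/\log^2k)$, and $w_t=0$ for at most $y$ values $t\in[D]$.
\end{claim}

\begin{proof}
At least $k+b-O(k/\log^2k)$ indices have a level $t$ such that $t$ and $t+1$ are light. Their heads are distinct, and each is in $Y$ or is counted by $w$.

The vertices of $Y$ cut the cyclic sequence of indices into at most $y$ intervals. Within an interval, the level changes by at most one at each step, and a step between levels $t-1$ and $t$ uses a vertex of $N_t$. So if $w_t=0$, then $t$ is the least level of some interval.
\end{proof}

\begin{claim}\label{fixed}
Let $0<\delta<c$ be fixed and let $\bar s=s/(1-\delta)$. For large $k$,
$$X\le\bar s^{\,k}\,\Psi(l-k)\,e^{o(l)}\,k^{-\delta(b+b_2)/2}.$$
\end{claim}

\begin{proof}
The \emph{trace} of a Berge cycle is the set of triples $(v,i,i')$ with $v=\sigma(i)=\tau(i')$ and $v\in N_t$ for a light $t$. Put $M=2k\log^8k$. For each light $t$ there are at most $M/2$ possible triples. Note that $zM=k^{-1+o(1)}$.

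By Lemma \ref{pairing}, a trace of size $w$ belongs to at most $\Psi(l-w)e^{o(l)}$ Berge cycles. By Lemma \ref{lambda}(iii) and Claim \ref{wt},
$$\frac{\Psi(l-w)}{\Psi(l-k)}\le z^{w-k}e^{o(k)}\le(zM)^b\,e^{o(k)}\prod_{t\text{ light}}M^{1-w_t}.$$
(If $w<k$, then $k-w=O(k/\log^2k)$, so the first inequality still holds.)

We sum this over all traces. A light non-simple $t$ contributes at most $\sum_{u\ge0}(M/2)^uM^{1-u}=2M$. For simple $t$ we have $w_t\le1$. Choosing the simple $t$ with $w_t=0$, together with their factors $M$, costs $k^{O(y)}=e^{o(k)}$. Every other simple $t$ offers $s_t$ choices for the vertex. Along an interval of such $t$, the order of the two indices in the first triple determines the order in all the others, and there are at most $1+y+b'$ maximal intervals. Hence
\begin{equation}\label{trace}
X\le\Psi(l-k)\,e^{o(l)}\,(zM)^b(4M)^{b'}\prod_{t\text{ simple}}s_t.
\end{equation}

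A \emph{run} is a maximal interval of simple $t$ with $s_t\ge2$. If a run starts at $t>1$, then either $t-1$ is simple with $s_{t-1}=1$, or $m_{t-2}\ge2$. So there are at most $1+b+b_1$ runs. On a run, the sets $S_t$ are disjoint and each $S_t\cup S_{t+1}$ is a clique. It follows that $\sum s_t<k$ on each run. Indeed, otherwise the first $k$ vertices of these sets, taken in order, would span a $C_k$: go forward through one vertex of each set, and return through the others.

The inequality $x\le e^{x/e}$ gives $s_t/\bar s\le k^{(1-\delta)s_t/k}$. Thus the product of $s_t/\bar s$ over the simple $t$ with $s_t\ge y$ is at most $k^{(1-\delta)(1+b+b_1)}$. If $s_t=1$, then $s_t/\bar s=k^{-1+o(1)}$, and if $1<s_t<y$, then $s_t/\bar s\le k^{-c+o(1)}$. Finally, $4M/\bar s=k^{o(1)}$ and $b'\le2b$. Substituting these estimates into \eqref{trace} proves the claim.
\end{proof}

\subsection{The probability of long paths}

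Define a graph $\Gamma$ on $[l]$ by joining $i\ne i'$ if $|Q_i\cap Q_{i'}|\ge y$. Let $h=\lfloor5k/\sqrt{\log k}\rfloor$. Let $\cE$ be the event that $\Gamma$ has a family of at most $h$ vertex-disjoint paths with at least $k-h$ interior vertices in total, all of which have degree two in $\Gamma$.

If $b+b_2\le k/\sqrt{\log k}$, then $\cE$ holds. To see this, take each maximal interval $[t_1,t_2]$ of simple $t$ with $s_t\ge y$. The indices of levels $t_1-1,\dots,t_2$ form a path in $\Gamma$, and its interior vertices have no other neighbors because $|Y|<y$. These paths are disjoint, there are at most $1+2b+b_2$ of them, and they have at least $D-2b-b_2$ edges.

The next argument is related to the bound of Pippenger and Golumbic \cite{PG} on induced cycles, and to the weighted cycle bound in \cite{LGHSTZ}.

\begin{claim}\label{prob}
The probability of $\cE$ is at most $e^{-k+o(l)}$.
\end{claim}

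\begin{proof}
We may assume that each path has an interior vertex. Orient the paths. Specify the set of their first vertices, the set of their second vertices, and their lengths, listed in increasing order of the second vertex. There are at most $\big(\sum_{i\le h}\binom li\big)^3=e^{o(l)}$ specifications.

Fix one, and reveal the cliques of the first and second vertices. Then explore the paths one after another. At the current interior vertex, whose clique is revealed, test which unrevealed indices are adjacent to it. The test \emph{succeeds} if there is exactly one. In that case we reveal its clique and take it as the next vertex of the path. If paths with this specification exist, then at least $k-h$ tests succeed in a row.

Given the history, the $r$ unrevealed cliques are independent and identically distributed. So a test succeeds with probability at most
$$\max_p\ rp(1-p)^{r-1}\le e^{-1+1/r}.$$
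The value of $r$ is different in each test. Hence $k-h$ successes in a row have probability at most $e^{-(k-h)}\cdot el$.
\end{proof}

If $b+b_2>k/\sqrt{\log k}$, then the last factor in Claim \ref{fixed} is less than $e^{-k}$ for large $k$. Otherwise $\cE$ holds, and Claim \ref{prob} applies. So the expectation in Lemma \ref{large} is at most $(\bar s/e)^k\Psi(l-k)e^{o(l)}$. As $\delta$ can be arbitrarily small, the lemma follows. \qed

\section{Proof of Lemma \ref{small}: Cliques with a small union}

Here we show that many Berge cycles would allow us to shorten one of them to length exactly $k$. Put $j=l-k$.

\subsection{Parts and windows}

We partition $V$ greedily. At each step choose a clique $Q_i$ with the most uncovered vertices. These vertices form a \emph{part}, and $i$ is its \emph{owner}. Let $P(v)$ be the part containing $v$, and write $|P(v)|=k^{a(v)}$, so that $0\le a(v)<1$. For every $\alpha\ge0$ we have the following.
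\begin{itemize}
\item[(P1)] At most $k^{1+c-\alpha}$ parts have size at least $k^\alpha$.
\item[(P2)] Each $Q_i$ has at most $k^\alpha$ vertices $v$ with $a(v)\le\alpha$.
\end{itemize}
Property (P2) holds because all these vertices were uncovered when the first part of size at most $k^\alpha$ was chosen.

Given a Berge cycle, the \emph{anchor} of a part with owner $i$ is the edge $\tau(i)\sigma(i)$. Distinct parts have distinct anchors, and each part lies in a clique together with its anchor.

A \emph{window} of an oriented cycle $C$ in $H$ is a subpath with at least one edge. A family of vertex-disjoint windows can be \emph{removed} if $H$ has a cycle that uses exactly the vertices of $C$ not interior to these windows, and that contains all edges of $C$ outside them. Rerouting along chords is a standard way to find such cycles; see for example \cite{GKN}. We need the following version.

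\begin{lemma}\label{windows}
Let $\cW$ be a family of vertex-disjoint windows of $C$.

\textbf{(i)} If $|\cW|$ is even, the first vertices lie in one clique and the last vertices lie in one clique, then $\cW$ can be removed.

\textbf{(ii)} If the first vertices lie in at most $g_1$ parts, the last vertices lie in at most $g_2$ parts, and $|\cW|>3g_1\sqrt{g_2}+g_2$, then some $2$, $4$ or $8$ of the windows can be removed.
\end{lemma}

\begin{proof}
Deleting the edges and interior vertices of some windows leaves disjoint arcs. Each arc runs from the last vertex of one window to the first vertex of the next. Regard the arcs as the edges of a bipartite multigraph whose nodes are the given cliques or parts, with separate nodes for first and for last vertices. If this multigraph is connected and has even degrees, then an Euler tour joins the arcs into one cycle, using edges inside the cliques. This proves (i).

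For (ii), we may assume by (i) that no two windows go from the same part to the same part. Suppose that any two first parts send windows to at most six common last parts. If $d_R$ windows end in the part $R$, then $\sum_R\binom{d_R}2\le6\binom{g_1}2$. This gives $|\cW|\le g_2+g_1\sqrt{6g_2}$, a contradiction. So there are parts $P\ne P'$ and distinct parts $R_1,\dots,R_7$, with windows $W_r$ from $P$ to $R_r$ and $W_r'$ from $P'$ to $R_r$.

Cut $C$ open outside the windows. By symmetry we may assume that $W_r$ precedes $W_r'$ for $r\le4$. If $W_r'$ precedes $W_q$ for some $r,q\le4$, take the four windows $W_r,W_r',W_q,W_q'$, which occur in this order. Otherwise $W_1,\dots,W_4$ all precede $W_1',\dots,W_4'$, and we take these eight. In both cases all degrees in the multigraph are even. Also, for some $r$, one of $W_r,W_r'$ is followed by a chosen window starting in $P$ and the other by a chosen window starting in $P'$. Thus $R_r$ is joined to both $P$ and $P'$, and the multigraph is connected.
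\end{proof}

\subsection{The case $j\ge12000$}

Call a vertex $v$ \emph{big} if $a(v)\ge0.4$.

\begin{claim}
Every Berge cycle has at least $0.9k$ vertices that are not big.
\end{claim}

\begin{proof}
Suppose not, and let $C$ be the underlying cycle. Call the anchors of the parts of size at least $k^{0.4}$ \emph{protected}. There are at most $k^{0.6+c}$ of them.

Let $C'$ be a cycle of length more than $k$ that has $V(C')\subseteq V(C)$ and contains the protected edges. More than a tenth of its vertices are big. Cut $C'$ into paths of $40$ vertices and a shorter remainder. Then $\Omega(k)$ of these paths have at least three big vertices and no protected edge. Each such path contains a window with big ends and a big interior vertex. By Lemma \ref{windows}(ii) with $g_1=g_2=k^{0.6+c}$, we can remove between two and eight of these windows. We lose at most $304$ vertices, and at least a $1/38$ fraction of them are big.

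Start from $C$ and repeat this until the length is at most $k$. The final length exceeds $k-304$, and we have lost at least $j/38>304$ big vertices. The anchors of their parts are still on the cycle. This contradicts Lemma \ref{insert}.
\end{proof}

Let $u=\lceil0.9k\rceil$, and select $u$ vertices that are not big on each Berge cycle. The sets of indices having them as heads and as tails can be chosen in $\binom lu^2=k^{o(k)}$ ways. By (P2), these heads and tails can then be chosen in at most $k^{0.8u}$ ways. By Lemmas \ref{pairing} and \ref{lambda}(iii),
$$X\le k^{0.8u+o(k)}\Psi(l-u)e^{o(l)}\le k^{(0.92+o(1))k}\Psi(l-k)e^{o(l)},$$
as required.

\subsection{The case $j<12000$}

Now $l=k+O(1)$, and $\Psi(l-k)\ge e^{-o(k)}$ by Lemma \ref{lambda}(iii). So it suffices to prove $X\le k^{(1-c+o(1))l}$.

We encode Berge cycles by sequences of $O(l)$ integers from $[k^2]$. The \emph{cost} of an integer $r$ is $\log_kr$. Since $\sum_{r\le k^2}1/r=k^{o(1)}$, at most $k^{(\lambda+o(1))l}$ such sequences have total cost at most $\lambda l$. A bounded integer costs $o(1)$.

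List each $Q_i$ in increasing order of $a(v)$, and list the parts in decreasing order of size. By (P2), naming a vertex $v$ of a known clique $Q_i$ costs at most $a(v)$. By (P1), naming the part $P(v)$ costs at most $1+c-a(v)$.

For a Berge cycle, let $C=v_1\dots v_lv_1$ be the underlying cycle and put $a_t=a(v_t)$. Call a position $t$ \emph{weak} if $a_t+a_{t+2}<0.98$.

\begin{claim}\label{weak}
At most $k^{(1-c+o(1))l}$ Berge cycles have at least $l/1000$ weak positions.
\end{claim}

\begin{proof}
For each $t$, fewer than $5j$ positions $r$ satisfy $v_r\in Q_{i_t}$ and $v_{r+2}\in P(v_{t+2})$. Otherwise $j$ of the windows $v_rv_{r+1}v_{r+2}$ are disjoint from each other and from $v_{t+1}v_{t+2}$. If $j$ is odd, add the window $v_{t+1}v_{t+2}$ to them. Lemma \ref{windows}(i) then gives a cycle of length $l-j=k$.

Mark $v_t$ and $i_t$ if $a_t+a_{t+2}>1$. We record the following data.
\begin{itemize}
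\item The head of each index. This determines the vertex set of the cycle.
\item Which indices and which vertices of this set are marked, and the vertices $v_1,v_2$.
\item For each marked vertex $v_t$, taken in a fixed order of $V$, its \emph{label} $P(v_{t+2})$.
\item For each unmarked index, its tail.
\item For each marked index $i_t$, the place of $v_t$ among the fewer than $5j$ vertices of $Q_{i_t}$ with label $P(v_{t+2})$.
\end{itemize}
If $v_{t+1}$ and $v_{t+2}$ are known, then $i_t$ is the index with head $v_{t+1}$, and the data determine $v_t$. So the Berge cycle can be recovered by going backwards. Apart from $o(l)$, the cost is at most
$$\sum_t\big(a_{t+2}+\min\{a_t,1-a_{t+2}\}+c\big)=\sum_t\min\{a_t+a_{t+2},1\}+cl\le\Big(1-\frac{0.02}{1000}+c\Big)l,$$
which equals $(1-c)l$.
\end{proof}

Call a vertex $v$ \emph{small} if $a(v)<0.05$, and \emph{huge} if $a(v)\ge0.93$. Call a vertex $u$ of $C$ \emph{absorbable} if $C$ has $20j$ pairwise disjoint edges $xx'$ such that every $x$ is adjacent to $u$ in $H$ and all the vertices $x'$ lie in one part.

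\begin{claim}\label{few}
\textbf{(i)} At most $k^{0.99}$ positions $t$ are not weak and have no small vertex among $v_t,v_{t+1},v_{t+2}$.

\textbf{(ii)} At most $\sqrt k$ windows have huge ends and an interior consisting of one or two absorbable vertices.
\end{claim}

\begin{proof}
Suppose (i) fails. Protect the anchors of the at most $k^{0.95+c}$ parts of size at least $k^{0.05}$. We can choose $\Omega(k^{0.99})$ of the windows $v_tv_{t+1}v_{t+2}$ in question that are disjoint and contain no protected edge. Each has one end with $a(v)\ge0.49$, and its other end is not small. On any cycle containing these windows, one of the two orientations puts such an end first in at least half of them. So Lemma \ref{windows}(ii) applies with $g_1=k^{0.51+c}$ and $g_2=k^{0.95+c}$, and it applies again to the windows that remain. After $j$ applications, we have a cycle of length less than $k$ that contains all protected edges, and no small vertex has been lost. This contradicts Lemma \ref{insert}.

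Suppose (ii) fails. Huge vertices lie in at most $k^{0.07+c}$ parts, so there are $2j$ disjoint such windows going from the same part to the same part. Remove them by Lemma \ref{windows}(i). We lose between $2j$ and $4j$ vertices, and at most $6j$ edges of $C$.

We now put lost vertices back one at a time, by the exchange used by Chv\'atal and Erd\H os \cite{CE}. Let $u$ be a lost vertex. Among any three of its $20j$ edges that lie on the current cycle, two point in the same direction, say $x_1x_1'$ and $x_2x_2'$. Replacing them by $x_1ux_2$ and $x_1'x_2'$ lengthens the cycle by one. We need at most $3j$ such steps to reach length $l-j=k$, and each destroys two edges. So three edges are always available, and we obtain a $C_k$, a contradiction.
\end{proof}

\begin{claim}\label{strong}
For large $k$, at most $k^{0.95l}$ Berge cycles have fewer than $l/1000$ weak positions.
\end{claim}

\begin{proof}
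Call a position \emph{bad} if it is weak, or is as in Claim \ref{few}(i), or starts a window as in Claim \ref{few}(ii). There are at most $(0.001+o(1))l$ bad positions.

Away from the bad positions, every vertex two steps along $C$ from a small vertex is huge, and any three consecutive vertices include a small one. So there the cycle alternates between pairs of huge vertices and \emph{gaps} of one or two small vertices, and each gap contains a vertex that is not absorbable. A \emph{period} consists of such a gap, lying between two huge pairs, together with the second of these pairs. Periods are disjoint, and every vertex more than ten steps from all bad positions lies in one. Thus at most $(0.021+o(1))l$ vertices lie outside the periods.

Fix the vertex set $S$ of the cycle, in at most $\binom{|V|}{l}\le k^{(c+o(1))l}$ ways. For each vertex of $S$, record whether its successor is huge, and if so, name the successor's part. Do the same for predecessors. Each of these names costs at most $0.08$, which we charge to the huge vertex. Then name the head and the tail of every index, charging the vertex named. A small vertex is charged at most $0.1$, and any vertex is charged at most $2.16$.

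Some heads and tails can be named more cheaply. Suppose that $v_t$ is not absorbable and that $v_{t+1},v_{t+2}$ are huge. Then only $O(j)$ vertices of $Q_{i_t}\cap S$ have their successor in $P(v_{t+2})$, and given this part, the recorded data identify them. So we can name the head $v_{t+1}$ of $i_t$ by this part and a bounded integer. The cost is at most $0.08$ in place of the bound $1$ used above. The same holds for the tail of $i_{t-1}$ if $v_{t-1},v_{t-2}$ are huge. We record which method is used for each index.

A gap with one vertex gives two such savings, and a gap with two vertices gives at least one. A period of length three therefore costs at most $4.32+0.1-1.84=2.58$, and a period of length four costs at most $4.32+0.2-0.92=3.6$. In both cases this is at most $0.9$ per vertex. Including the choice of $S$, the total cost is at most
$$(0.9+2.16\cdot0.021+c+o(1))\,l<0.946\,l.\qedhere$$
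\end{proof}

Claims \ref{weak} and \ref{strong} give $X\le k^{(1-c+o(1))l}$. This completes the proof of Lemma \ref{small}, and hence of Theorem \ref{main}.

\section{Concluding remarks and questions}

Theorem \ref{main} leaves a factor of $(1+o(1))^l$, so it does not give the exact coefficient of $n^l$ for any fixed pair $l>k$. We mention two questions in this direction.

\medskip
$\bullet$ For $l=k+1$, Claim \ref{necklace} gives the coefficient $(k+1)^{-(k+1)}\max\prod|L_i|$, where the maximum is over all necklaces with $k+1$ layers and blocks of size less than $k$. Is this the correct coefficient when $k$ is large?

\medskip
$\bullet$ Let $k\ge4$ be fixed and let $l\to\infty$, with $n$ sufficiently large. Is it true that
$$ex(n,C_{2l},C_{2k})^{1/l}\sim\gamma\,(k-1)(k-2)\,\frac nl\ ?$$
This value is suggested by a heuristic count in which the cliques are the edges of a sparse random $(k-1)$-uniform hypergraph. Theorem \ref{main} confirms it up to a factor that tends to $1$ as $k\to\infty$.

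\end{document}
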